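# Influence of the seed in preferential attachment *graphs*

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graphs grown from a finite seed by adding vertices one at a time, each with $m\ge2$ edges whose endpoints are chosen with probability proportional to a function $f$ of the degree. We prove that the unlabelled graphs grown from two non-isomorphic seeds stay at uniformly positive total variation distance. This holds for the Barabási–Albert graph, for uniform attachment, for every affine or power-law rule, and more generally whenever $f(d)=o(d)$ or $f(d)\ge d^{1/2+\varepsilon}$ for large $d$.

We also find a phase transition for affine rules. If the exponent of the degree distribution exceeds $2+\frac1{m-1}$, a single sample may identify and locate the seed with certainty. At and below this value, all seeds that can be grown from one vertex give contiguous laws.

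## 1 Introduction

The *Barabási–Albert graph* [4] is built by adding vertices one at a time and linking each to $m$ existing vertices, with a preference for large degrees. The construction has to begin with some finite graph, the *seed*. Whether the seed can still be detected in the large unlabelled graph has been studied in detail for trees, where $m=1$. This paper treats the case $m\ge2$, which is assumed throughout.

Our graphs are loopless and may have multiple edges. A *seed* is a non-empty finite graph without isolated vertices. Fix $f:\{1,2,\dots\}\to(0,\infty)$ and write $V_n=\{1,\dots,n\}$. Given a seed $S$ on $V_k$, set $G_k^S=S$. To form $G^S_{n+1}$, the vertex $n+1$ draws $m$ *parents* in $V_n$, one after the other, and is linked to each. A draw selects $u$ with probability
$$
\frac{f(\deg u)}{\sum_{w\in V_n}f(\deg w)},\tag{1}
$$
and degrees are updated after each draw. We call this the *multigraph model*; for affine $f$ it is the sequential model of [5]. In the *simple model*, vertices already drawn by $n+1$ are removed from (1), and seeds must be simple with at least $m$ vertices.

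We call $f$ *affine* if $f(d)=d+\delta$ with $\delta>-m$. In that case seeds must have all degrees larger than $-\delta$, and $f$ takes arbitrary positive values at the remaining, unused, degrees. Laws of graphs always refer to isomorphism classes.

**Theorem 1.1.** *Consider either*

- *(a) the multigraph model, where $f(d)=o(d)$, or $f(d)\ge d^\alpha$ for some $\alpha>1/2$ and all large $d$; or*
- *(b) the simple model, where $f(d)=o(d)$, or $f$ is affine, or $\sum_d 1/f(d)<\infty$.*

*Let $S$ and $S'$ be seeds of the same size $k$, possibly random with finitely many values. If their laws differ, then*
$$
\operatorname{dist}(S,S'):=\lim_{n\to\infty}d_{TV}(G_n^S,G_n^{S'})>0 .
$$

The limit exists because isomorphism classes evolve as a Markov chain, so that the distance is non-increasing. Both (a) and (b) include every affine rule and $f(d)=d^\beta$ for every $\beta\in\mathbb R$. Condition (a) requires no monotonicity, and it holds for all concave, all convex and all regularly varying $f$.

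**Corollary 1.2.** *Under (a), $\operatorname{dist}$ is a metric on the isomorphism classes of seeds of all sizes.*

Indeed, if $|S|<|S'|$, apply the theorem to $G^S_{|S'|}$ and $S'$. The former is not deterministic, since its number of adjacent pairs is random.

Some seeds are easy to separate, for instance those of equal size with different numbers of edges. The main case is that of seeds which the growth procedure can itself produce. Call a vertex set $A$ a *base* of a graph $G$ if the other vertices can be ordered so that each has exactly $m$ edges to $A$ and its predecessors. Thus the bases are the sets from which $G$ could have grown.

**Theorem 1.3.** *Consider the multigraph model with $f(d)=d+\delta$, and let $\tau=3+\delta/m$ be its power-law exponent.*

- *(i) Suppose $\tau>2+\frac1{m-1}$. Every finite non-empty family $\mathcal S$ of seeds of size $k$ has a member $S$ with the following property. With positive probability, for all $n$, the set $V_k$ is the only base of $G_n^S$ that induces a member of $\mathcal S$.*
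- *(ii) Suppose $\tau\le2+\frac1{m-1}$. If $S$ and $S'$ each have a one-vertex base, the laws of $G_n^S$ and $G_n^{S'}$ are mutually contiguous.*

*The conclusion of (i) also holds whenever $f(d)=o(d)$ or $\sum_d1/f(d)<\infty$.*

In case (i), one of any two non-isomorphic seeds of equal size produces, with probability bounded below, graphs that the other cannot produce. The Barabási–Albert graph falls under (ii) for $m=2$ and under (i) for $m\ge3$.

The influence of the seed was first studied by Bubeck, Mossel and Rácz [8], who left open the case of several edges per vertex. For trees, positivity of the distance was proved for linear attachment by Curien, Duquesne, Kortchemski and Manolescu [9], for uniform attachment by Bubeck, Eldan, Mossel and Rácz [7], and for affine attachment by Marchand and Manolescu [15]. The last paper asks for a result beyond trees, and the survey [16] asks for a large natural class of growing graphs in which the seed has an influence. Results on finding the first vertex exist for graphs [3, 6], but they do not compare the laws arising from different seeds.

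The closest precursor of Theorem 1.3 is due to Kleinberg and Kleinberg [13]. They showed that the infinite limit of the linear model has an almost sure isomorphism type for $m\le2$, but not for $m\ge3$. Our threshold comes from the same mechanism: whether $m$ given vertices have infinitely many common children.

The proofs for trees in [7, 9, 15] rest on moment recursions for weighted counts of embeddings. We use a different strategy, which has no analogue for trees. Call a graph *sealed* if one vertex, its *tip*, has degree $m$ and all other vertices have degree larger than $m$. However a sealed graph was grown, its tip came last. We first show that any difference between seeds persists as a difference in the probability of some sealed graph $B$. We then construct an event, visible in the distant future, that is far more likely when starting from $B$ than from competing graphs of the same size.

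Several ingredients are known. Deleting vertices of degree $m$ is used to recover the order of arrival in [14]. Continuous-time embeddings appear in [1, 17]. The scale $\sum_{i<d}1/f(i)$ and the condition $\sum f(i)^{-2}<\infty$ are familiar from the study of persistent hubs [2, 10, 11].

**Organisation of the paper.** Section 2 produces the sealed graph and Section 3 shows how to recognise it. The two theorems are proved in Section 4. Section 5 treats a model with independent edges, and Section 6 lists open problems.

**Notation.**

- $G[A]$ is the graph induced on $A$, and $|G|$ is the number of vertices of $G$.
- $\mathbb P_S$ is the law of the process $(G_n)$ started from $S$, and $\deg_n$ is the degree in $G_n$.
- The $m$ draws made by one vertex form a *round*.
- For affine $f$ we set $\gamma=m/(2m+\delta)$. Then $\tau>2+\frac1{m-1}$ if and only if $\gamma<1-\frac1m$.
- The positive constants $c,C$ may change from line to line.

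## 2 Differences appear on a sealed graph

This section is combinatorial. It uses only that every permitted attachment has positive probability. For $S,S'$ as in Theorem 1.1, set
$$
\nu_n(G)=\mathbb P(G_n^S\cong G)-\mathbb P(G_n^{S'}\cong G).
$$

**Proposition 2.1.** *In either model and for any $f$, there is a sealed graph $B$ with $\nu_{|B|}(B)\ne0$.*

### 2.1 Comparing two bases

An ordering as in the definition of a base $A$ is called a *history from $A$*. The vertices of $A$ count as older than all others. The parents of a vertex outside $A$ are its $m$ older neighbours, counted with multiplicity.

Let $A$ be a base of $G$ that induces a sealed graph with tip $v$. We call $A$ *clean* if no vertex outside $A$ has $m$ edges to $A\setminus\{v\}$.

**Lemma 2.2.** *Fix a history of $G$ from a base $A$.*

- *(i) If $A'\supseteq A$ is a base of $G$, every vertex of $A'\setminus A$ has all its parents in $A'$. In particular, $A$ is a base of $G[A']$.*
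- *(ii) Let $W$ be a sealed subgraph of $G$ with a vertex outside $A$. Then its tip lies outside $A$, is the youngest vertex of $W$, and has all its parents in $W$.*
- *(iii) If $A'$ is a clean base and $|A'|=|A|$, then $A'=A$.*

*Proof.* (i) Since both sets are bases, $G[A']$ has exactly $m|A'\setminus A|$ more edges than $G[A]$. Each of these joins a vertex of $A'\setminus A$ to one of its parents. There are only $m|A'\setminus A|$ such edges in $G$, so all of them lie in $G[A']$.

(ii) The youngest vertex of $W$ lies outside $A$, so its degree in $W$ is at most $m$. It is therefore the tip, and its $m$ edges in $W$ are the edges to its parents.

(iii) Suppose $A'\ne A$. By (ii), the tip $v$ of $A'$ lies outside $A$ and is the youngest vertex of $A'$. Let $V$ consist of $v$ and all older vertices. It is a base that strictly contains $A'$. By (i), $A'$ is a base of $G[V]$, so some $x\in V\setminus A'$ has $m$ edges to $A'$. None of them goes to $v$, because $x$ is older than $v$ and the parents of $v$ lie in $A'$. Hence $A'$ is not clean. ∎

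### 2.2 Sealing a seed

**Lemma 2.3.** *Let $\mathcal S$ be a finite non-empty family of seeds of equal size. In the simple model, assume that some member contains a sealed subgraph. Then there are $S\in\mathcal S$ and a sealed graph $B$ grown from $S$ such that the vertex set of $S$ is the only base of $B$ inducing a member of $\mathcal S$.*

*Proof.* Below, "further" parents are chosen arbitrarily, with repetitions allowed only in the multigraph model. There are enough choices in the simple model, since a simple sealed graph has at least $m+2$ vertices.

We first choose $S$ and extend it to a graph $H$. The last vertex $z$ of $H$ will be the tip of a sealed subgraph $W$ that is contained in no member of $\mathcal S$.

1. If some member contains a sealed subgraph, choose $S$ and a sealed $W_0\subseteq S$ with $|W_0|$ maximal. Link $z$ to the tip of $W_0$ and to $m-1$ further vertices of $W_0$. Let $W$ be $W_0$ together with $z$.
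2. Otherwise, if some member has vertices $h,h'$ joined by at least $m$ edges, take it as $S$. Link $z$ once to $h'$ and $m-1$ times to $h$. Let $W$ be induced by $\{h,h',z\}$.
3. Otherwise, take any $S\in\mathcal S$ and any vertex $h$ of $S$. Add a vertex $h'$ linked $m$ times to $h$, then define $z$ and $W$ as in case 2.

Next, for each vertex $u\neq z$ of $H$, add $m$ vertices, each linked to $z$, to $u$ and to $m-2$ further vertices of $H$. Call all these new vertices $y_1,\dots,y_\ell$, and set $q_1=y_1$. For $i=2,\dots,\ell$, add in turn

- a vertex $p_i$ linked to $q_{i-1}$, to $y_i$ and to $m-2$ further vertices $y_j$;
- a vertex $q_i$ linked to $p_i$, to $z$ and to $m-2$ further vertices of $H$.

The resulting graph $B$ is sealed, with tip $q_\ell$.

Let $A$ be a base of $B$ inducing a member of $\mathcal S$, and fix a history from $A$. The subgraph $W$ has a vertex outside $A$. By Lemma 2.2(ii), $z\notin A$ and all neighbours of $z$ outside $W$ are younger than $z$. Thus no $y_i$ or $q_i$ belongs to $A$. These vertices include all neighbours of each $p_i$, and $B[A]$ has no isolated vertex, so no $p_i$ belongs to $A$.

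In case 3, if $h'\in A$, the same reasoning forces $h\in A$. Then $B[A]$ has an $m$-fold edge, which is excluded in that case. So in every case $A$ is contained in the vertex set of $S$, and the two sets have equal size. ∎

### 2.3 Proof of Proposition 2.1

Let $\mathcal S_n$ be the support of $\nu_n$. It is finite, and $\mathcal S_k\ne\emptyset$. If Lemma 2.3 applies to some $\mathcal S_n$, it gives $H\in\mathcal S_n$ and a sealed $B$ with
$$
\nu_{|B|}(B)=\nu_n(H)\,\mathbb P(G^H_{|B|}\cong B)\ne0.
$$
This settles the multigraph model. In the simple model, it remains to show that some member of some $\mathcal S_n$ contains a sealed subgraph. We use the following consequence of the Markov property.

> (∗) Let $H'$ be obtained from $H\in\mathcal S_n$ by adding a vertex $z$ of degree $m$. Suppose that for each $u\ne z$ of degree $m$ in $H'$, the graph $H'-u$ is either isomorphic to $H$ or not in $\mathcal S_n$. Then $H'\in\mathcal S_{n+1}$.

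*Step 1: large degrees.* Choose $H\in\mathcal S_n$ and distinct vertices $h_1,\dots,h_m$ of $H$ so as to maximise $\sum_i\deg h_i$. Link $z$ to these vertices. Let $u\ne z$ have degree $m$ in $H'$, and put $R=\{h_1,\dots,h_m\}\setminus\{u\}$. Then $\deg_Hu=|R|$, and $H'-u$ is isomorphic to the graph obtained from $H$ by replacing the neighbourhood of $u$ with $R$. This operation either leaves $H$ unchanged or strictly increases $\sum_i\deg h_i$. So (∗) applies.

By induction, $\mathcal S_n$ is never empty and the maximum is at least $m(n-k)$. Since degrees are at most $n$, some member of $\mathcal S_n$ has $m$ vertices of degree at least $n-mk$.

*Step 2: a sealed subgraph.* A *fan* of length $j\ge0$ consists of distinct vertices $h_1,\dots,h_m,x_1,\dots,x_j$ with the following edges. The vertex $x_1$ is linked to all of $h_1,\dots,h_m$. For $i\ge2$, the vertex $x_i$ is linked to $x_{i-1}$ and to all of $h_1,\dots,h_m$ but one: $h_1$ is omitted for odd $i$ and $h_2$ for even $i$. A fan of length $2m+1$ is sealed. Suppose, for a contradiction, that all fans in members of $\bigcup_n\mathcal S_n$ have length at most $2m$.

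Give a fan in $H$ the score $2j+\min_i\deg_Hh_i$. Choose $H\in\mathcal S_n$ and a fan in $H$ so as to maximise the score. For large $n$ the score exceeds $5m$ by Step 1, so every $h_i$ has degree larger than $m$. Extend the fan by a new vertex $z=x_{j+1}$. All its vertices other than $z$ now have degree larger than $m$. Deleting a vertex $u\ne z$ of degree $m$ therefore leaves the extended fan intact, with a score at least one above the maximum.

By (∗), $H'\in\mathcal S_{n+1}$. Thus the maximal score eventually increases by at least $2$ at each step. This is impossible, since it never exceeds $4m+n$. ∎

## 3 Recognising a sealed graph

Call an event $E$ about $(G_n)$ *observable* if, for every $n$, its occurrence is unaffected by discarding the graphs before $G_n$ and permuting the labels in $V_n$. Then $\mathbb P_S(E\mid G_k,\dots,G_n)=\mathbb P_{G_n}(E)$, which depends only on the isomorphism class of $G_n$. Consequently
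$$
|\mathbb P_S(E)-\mathbb P_{S'}(E)|\le\operatorname{dist}(S,S').\tag{2}
$$
The rest of this section proves the following statement.

**Proposition 3.1.** *Assume (a) or (b). Let $B$ be a sealed seed of size $N$, and let $\mathcal G$ be a finite family of seeds of size $N$ not isomorphic to $B$. For every $\varepsilon>0$ there is an observable event $E$ such that*
$$
\mathbb P_B(E)>0\qquad\text{and}\qquad \mathbb P_G(E)\le\varepsilon\,\mathbb P_B(E)\quad\text{for all }G\in\mathcal G.
$$

Throughout, $v$ denotes the tip of $B$ and $U$ the set of its other vertices. A finite set is an *eventual base* if it is a base of $G_n$ for all large $n$. A *copy* of $B$ is an eventual base that induces a graph isomorphic to $B$.

### 3.1 Recognition with certainty

**Lemma 3.2.** *Suppose that $f(d)=o(d)$ or $\sum1/f(d)<\infty$, in either model, or that $f$ is affine with $\gamma<1-1/m$, in the multigraph model. Then, with positive $\mathbb P_B$-probability, $V_N$ is clean in every $G_n$.*

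*Proof.* Put $v_1=v$. Prescribe the parents of the first $m-1$ new vertices $v_2,\dots,v_m$ so that each is linked to $v$. Prescribe that all later vertices up to $M$ have parents $v_1,\dots,v_m$. This has positive probability, keeps $V_N$ clean, and gives $U$ degrees that do not depend on $M$. We condition on it. It suffices to show that the probability that some vertex after $M$ has all its parents in $U$ tends to $0$ as $M\to\infty$.

Number the draws of vertex $n+1$ by $j=mn,\dots,mn+m-1$. Let $\Lambda_j$ be the denominator of (1) at draw $j$.

Suppose first that $\sum1/f(d)<\infty$. At each draw at least one $v_i$ is eligible. Hence the quantity $\sum_{i}\sum_{d\ge\deg v_i}1/f(d)$ decreases at draw $j$ by at least $1/\Lambda_j$ in conditional expectation. It follows that
$$
\mathbb E\sum_{j\ge mM}\frac1{\Lambda_j}\le\sum_{i=1}^m\ \sum_{d\ge\deg_Mv_i}\frac1{f(d)}\xrightarrow[M\to\infty]{}0 .
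$$
Until $U$ is first drawn, draw $j$ falls in $U$ with probability at most $C/\Lambda_j$. So the probability that $U$ is ever drawn tends to $0$.

In the other two cases, let $X_j$ be the total degree of $U$ before draw $j$. We claim that there are $\rho\in(0,1-1/m)$ and $b>0$ such that, for large $M$, each draw $j\ge mM$ falls in $U$ with conditional probability at most $\rho(X_j+b)/j$.

- In the affine case $\Lambda_j=j/\gamma+O(1)$, so any $\rho\in(\gamma,1-1/m)$ works.
- If $f(d)=o(d)$, note that the degrees in $V_n$ sum to $2mn+O(1)$. At least half of them are at most $5m$, so $\Lambda_j\ge cj$. Moreover $f(d)\le c\rho d+C$ for any fixed $\rho>0$.

Let $R_j=\prod_{i=0}^{m-1}(X_j+b+i)$. A draw in $U$ multiplies $R_j$ by $1+m/(X_j+b)$. Thus $\mathbb ER_{j+1}\le(1+m\rho/j)\,\mathbb ER_j$, and $\mathbb ER_{mn}\le C(n/M)^{m\rho}$ with $C$ independent of $M$. The vertex $n+1$ has all its parents in $U$ with probability at most $n^{-m}\,\mathbb ER_{mn}$. Since $m(1-\rho)>1$, the sum over $n\ge M$ is $O(M^{1-m})$. ∎

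*Proof of Proposition 3.1 when $f(d)=o(d)$ or $\sum1/f(d)<\infty$.* Let $E$ be the event that some copy of $B$ is clean in $G_n$ for all large $n$. It is observable, and $\mathbb P_B(E)>0$ by Lemma 3.2. By Lemma 2.2(iii), a clean copy must equal $V_N$. Hence $\mathbb P_G(E)=0$ for $G\in\mathcal G$. ∎

### 3.2 Delays in continuous time

In the remaining cases clean copies need not exist, and we use degrees to compare the ages of vertices. Until the end of Section 3, assume that $f(d)\ge d^\alpha$ for large $d$, with $\alpha>1/2$, and that $\sum1/f(d)=\infty$. Set
$$
\Phi(d)=\sum_{i<d}\frac1{f(i)},\qquad f_*(d)=\min_{i\ge d}f(i),\qquad f_{\min}=f_*(1)>0 .
$$

Given a seed $H$, define a branching forest whose roots are the vertices of $H$. Each individual $w$ has an initial degree $d_w$, equal to $\deg_Hw$ for a root and to $m$ otherwise. It has a birth time $b_w$, equal to $0$ for a root. It carries exponential variables $X_{w,i}$ of rates $f(i)$, $i\ge d_w$, and all these variables are independent. Put
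$$
T_w(d)=b_w+\sum_{i=d_w}^{d-1}X_{w,i}.
$$
At each time $T_w(d)$ with $d>d_w$, the individual $w$ *rings* and gives birth to a new individual.

The multigraph model started from $H$ is obtained as follows. Initially the roots are *active*. Each ring of an active individual counts as a draw of that individual. At every $m$-th draw, the individual born at that ring becomes active and is the new vertex of the graph. Rings of inactive individuals are ignored. By lack of memory, the draws follow (1).

Since $\sum f(i)^{-2}<\infty$, the *delay*
$$
\xi_w=\lim_{d\to\infty}\big(T_w(d)-\Phi(d)\big)
$$
exists almost surely. Let $\xi_*$ be the infimum of the delays over the whole forest.

**Lemma 3.3.** *Almost surely, finitely many individuals are born in each bounded time interval. Moreover, $\mathbb P(\xi_*<-r)\le Ce^{-cr^{3/2}}$ for $r\geq0$.*

*Proof.* Let $\kappa=(2\alpha-1)/5$. Let $D$ be a large power of $2$, and set $\theta=D^\kappa$. Let $\mathcal F_D$ be the smallest set of individuals that contains the roots and, with each $w$, contains the offspring of $w$ born at the times $T_w(d)$, $d\le D$. An individual outside $\mathcal F_D$ is born after $T_w(D)$ for some $w\in\mathcal F_D$. Therefore
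$$
Y_D:=\inf_wT_w(D)-\Phi(D)=\inf_{w\in\mathcal F_D}T_w(D)-\Phi(D).
$$

For $w\in\mathcal F_D$, the expected sum of $e^{-\theta(b_{w'}-b_w)}$ over its offspring $w'\in\mathcal F_D$ is
$$
\sum_{d=d_w}^{D-1}\ \prod_{i=d_w}^{d}\frac{f(i)}{f(i)+\theta}.
$$
Fix an integer $J>1/\kappa$. The first $J$ terms are $O(1/\theta)$ and the others are uniformly $O(\theta^{-J})$. So the sum is at most $1/2$ for large $D$. Summing over generations gives
$$
\mathbb E\sum_{w\in\mathcal F_D}e^{-\theta b_w}\le2|H|.\tag{3}
$$

The variables
$$
\zeta_w=T_w(D)-b_w-\Phi(D),\qquad Q_w=\sum_{i=D/2}^{D-1}\Big(X_{w,i}-\frac1{f(i)}\Big)
$$
are jointly independent of $b_w$. For $\lambda\ge0$ we have $\mathbb Ee^{-\lambda(X_{w,i}-1/f(i))}\le e^{\lambda^2/(2f(i)^2)}$. Also $\sum_{i\ge D/2}f(i)^{-2}\le C\theta^{-5}$. Hence
$$
\mathbb Ee^{-\lambda\zeta_w}\le e^{C\lambda^2}\quad(\lambda\ge1),\qquad\mathbb P(Q_w<-1/\theta)\le e^{-c\theta^3}.
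$$
By (3) and Markov's inequality,
$$
\mathbb P(Y_D<-x)\le Ce^{C\theta^2-\theta x}.\tag{4}
$$
If $Y_D<\min(Y_{D/2},0)-1/\theta$, then some $w\in\mathcal F_D$ satisfies both $b_w+\zeta_w<0$ and $Q_w<-1/\theta$. By (3) and the Cauchy–Schwarz inequality, this has probability at most
$$
\sum_{w\in\mathcal F_D}\mathbb E\big[e^{-\theta b_w}\big]\,\mathbb E\big[e^{-\theta\zeta_w}\mathbf 1_{\{Q_w<-1/\theta\}}\big]\le Ce^{C\theta^2-c\theta^3}.\tag{5}
$$

For large $r$, let $D_0$ be the least power of $2$ with $D_0^\kappa\ge\sqrt r$. Apply (4) at $D_0$ with $x=r/2$, and (5) at all larger powers of $2$. Outside an event of probability $Ce^{-cr^{3/2}}$, every dyadic $D\ge D_0$ satisfies
$$
Y_D\ge-\frac r2-\sum_{i\ge1}(2^iD_0)^{-\kappa}\ge-r .
$$
This implies $\xi_*\ge-r$.

It also shows that $\inf_wT_w(D)\to\infty$ almost surely. The individuals born before this time lie in $\mathcal F_D$, and by (3) only finitely many members of $\mathcal F_D$ are born in a bounded interval. ∎

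**Corollary 3.4.** *For any non-empty set $R$ of roots, as $r\to\infty$,*
$$
\mathbb P\big(\xi_u\ge\xi_*+r\text{ for all }u\in R\big)\le\exp\Big(-r\sum_{u\in R}f_*(d_u)+o(r)\Big).
$$

*Proof.* For $0\le\lambda<f_*(d_u)$, the product $\prod_{i\ge d_u}e^{-\lambda/f(i)}(1-\lambda/f(i))^{-1}$ converges, so $\mathbb Ee^{\lambda\xi_u}<\infty$. The event in question implies either $\xi_*<-r^{3/4}$, or $\xi_u\ge r-r^{3/4}$ for all $u\in R$. The first alternative has probability at most $Ce^{-cr^{9/8}}$. For the second, use Markov's inequality and the independence of the delays of the roots. ∎

Differences of delays can be read from the graph. Let $s_n$ be the time at which $G_n$ is completed; it tends to infinity by Lemma 3.3. If $d=\deg_nu$, then $T_u(d)\le s_n<T_u(d+1)$. Therefore
$$
s_n-\Phi(\deg_nu)\longrightarrow\xi_u,\tag{6}
$$
and for any two vertices $u,t$,
$$
\operatorname{lag}(u,t):=\liminf_{n\to\infty}\big(\Phi(\deg_nt)-\Phi(\deg_nu)\big)=\xi_u-\xi_t .\tag{7}
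$$

### 3.3 Recognition through delays

Let $E_r$ be the event that there is a copy $A$ of $B$, with tip $t$, such that
$$
\operatorname{lag}(u,t)\ge r\quad\text{for all }u\in A',\ \text{ for every eventual base }A'\text{ with }A\setminus\{t\}\subseteq A'\text{ and }t\notin A'.
$$
This event is observable. Set $\omega=\sum_{u\in U}f_*(\deg_Bu)$. The next lemma, with $r$ large, completes the proof of Proposition 3.1 under (a).

**Lemma 3.5.** *In the multigraph model, as $r\to\infty$,*
$$
\mathbb P_B(E_r)\ge ce^{-\omega r}\qquad\text{and}\qquad\mathbb P_G(E_r)\le e^{-(\omega+f_{\min})r+o(r)}\quad\text{for }G\in\mathcal G.
$$

*Proof. Lower bound.* Starting from $B$, add vertices with one edge to $U$ and $m-1$ edges to $v$, until each $u\in U$ has a degree $d_u$ with $f(d_u)=f_*(\deg_Bu)$. The resulting graph $H$ has positive probability. Start the forest from $H$.

Take $A=V_N$. The set $U$ is a base, with history $v,N+1,N+2,\dots$. By Lemma 2.2(i), an eventual base $A'\supseteq U$ contains the parents of each of its vertices outside $U$. If $v\notin A'$, then $A'$ therefore meets $H$ only in $U$. In the forest, each later vertex is an offspring of one of its parents. By induction, $A'$ lies in the trees rooted in $U$.

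Let $I_u$ be the infimum of the delays in the tree rooted at $u$. By (7), $E_r$ occurs as soon as
$$
I_u\ge\xi_v+r\quad\text{for all }u\in U.\tag{8}
$$
The variables $\xi_v$ and $(I_u)_{u\in U}$ are independent. Moreover $I_u-X_{u,d_u}$ is independent of $X_{u,d_u}$, and it is almost surely finite by Lemma 3.3. Choose $C$ so that, with positive probability, $\xi_v\le C$ and $I_u-X_{u,d_u}\ge-C$ for all $u\in U$. Independently of this event, all the $X_{u,d_u}$ exceed $r+2C$ with probability $e^{-\omega(r+2C)}$. So (8) has probability at least $ce^{-\omega r}$.

*Upper bound.* Start from $G\in\mathcal G$, and fix $K>N$ with $Kf_{\min}\ge\omega+f_{\min}$. Suppose that $A$ and $t$ witness $E_r$. Since $G\not\cong B$, we have $A\neq V_N$. By Lemma 2.2(ii), $t>N$ and $A\setminus\{t\}\subseteq V_{t-1}$. Thus $V_{t-1}$ is an admissible choice of $A'$, and it has at least one vertex outside $A$.

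Let $R=V_{\min(t-1,K)}$. Then $\operatorname{lag}(u,t)\ge r$ for all $u\in R$, and
$$
\sum_{u\in R}f_*(\deg_Ku)\ge\omega+f_{\min}.\tag{9}
$$
For $t\le K$, this holds because $f_*$ is non-decreasing and $R$ strictly contains $A\setminus\{t\}$. For $t>K$, it holds by the choice of $K$.

There are finitely many possibilities for $G_K$ and $R$. Start the forest from $G_K$, and apply (7) and Corollary 3.4 to each $R$ satisfying (9). ∎

### 3.4 The affine simple model

We use the same forest, but once a vertex is drawn, its clock is stopped until the end of the round. This generates the simple model. All rings take place no earlier than in the unmodified forest, so there is still no explosion. Let $\Pi_u$ be the total time during which $u$ is stopped.

**Lemma 3.6.** *Let $f$ be affine and $\theta>0$. If $|H|$ is large enough in terms of $\theta,m,f$, then $\mathbb E_He^{\theta\Pi_u}<\infty$ for every vertex $u$ of $H$.*

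*Proof.* Call $f(\deg_n w)$ the weight of $w$. The total weight $\Sigma_n=(2m+\delta)n+O(1)$ is deterministic. If all weights are at most $x<\Sigma_n/m$, a given vertex avoids the next round with probability at least
$$
\prod_{i=0}^{m-1}\Big(1-\frac x{\Sigma_n-ix}\Big)=1-\frac{mx}{\Sigma_n}.
$$

Fix $\rho\in(\gamma,1)$ and let $L^*=\sup_n n^{-\rho}\max_wf(\deg_nw)$. Consider the first $n$ at which some weight exceeds $Ln^\rho$. Up to that time, the increments of each weight are dominated by independent Bernoulli variables with means $\min(1,mLi^\rho/\Sigma_i)$, $i<n$. These means sum to at most $(\gamma/\rho+o(1))Ln^\rho$ as $n\to\infty$, uniformly in $L$. Weights are at most $n+\delta$, so $n$ must be large when $L$ is large. Since initial weights are bounded, Chernoff's inequality and a union bound give, for large $L$,
$$
\mathbb P(L^*>L)\le\sum_nne^{-cLn^\rho}\le Ce^{-cL}.
$$

Let $n_1<n_2<\cdots$ be the vertices that draw $u$. Then $i\le n_i$ and $i\le L^*n_i^\rho$, so
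$$
\sum_i\frac1{n_i}\le\sum_i\min\Big\{\frac1i,\Big(\frac{L^*}i\Big)^{1/\rho}\Big\}\le C\log(2+L^*).
$$
Given all the draws, the waiting times between them are independent and exponential. Those in the round of vertex $n$ have rates at least $(n-m)f_{\min}$. For large $|H|$, this exceeds both $2\theta$ and $nf_{\min}/2$. The conditional expectation of $e^{\theta\Pi_u}$ is then at most $\exp(C\sum_i1/n_i)\le(2+L^*)^C$, which is integrable. ∎

*Proof of Proposition 3.1 for the affine simple model.* By Lemma 3.6 and the Markov property, $\Pi_u$ is almost surely finite for every vertex. So (7) holds with modified delays $\tilde\xi_u$. These satisfy $\tilde\xi_u\ge\xi_u$ for all vertices, and $\tilde\xi_u=\xi_u+\Pi_u$ for roots. Note also that $f_*=f$ at all degrees that occur.

Put $\omega'=\omega+\binom m2$. Choose $\eta>0$, then $\theta$, so that
$$
(1+\eta)\omega'<(1-\eta)(\omega'+f_{\min})<\eta\theta .
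$$
Choose $K>N+m$ so that Lemma 3.6 applies at size $K$ and $(K-m)f_{\min}\ge\omega'+f_{\min}$.

Start from $B$ and put $v_1=v$. For $i=2,\dots,m$, add a vertex $v_i$ linked to $v_1,\dots,v_{i-1}$ and to $m-i+1$ vertices of $U$. Link all further vertices up to $K$ to $v_1,\dots,v_m$, and start the forest from the resulting graph. The set $U$ now has weight $\omega'$. As in Lemma 3.5, $E_r$ occurs if (8) holds with $(1+\eta)r$ in place of $r$ and $\Pi_v\le\eta r$. Hence
$$
\mathbb P_B(E_r)\ge ce^{-(1+\eta)\omega'r}-Ce^{-\eta\theta r}.
$$

Now start from $G\in\mathcal G$, let $A$ and $t$ witness $E_r$, and put $R=V_{\min(t-1,K-m)}$. If $t\le K-m$, the vertices $t+1,\dots,t+m-1$ send at least $\binom m2$ edges to $V_{t-1}$, since each has distinct parents. Thus (9) holds with $\omega'$ in place of $\omega$. If $t>K-m$, the same is true by the choice of $K$. Start the forest from $G_K$. Unless $\Pi_u>\eta r$ for some root $u$, we have $\xi_u\ge\xi_*+(1-\eta)r$ for all $u\in R$. Corollary 3.4 gives
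$$
\mathbb P_G(E_r)\le e^{-(1-\eta)(\omega'+f_{\min})r+o(r)}+Ce^{-\eta\theta r}.
$$
Taking $r$ large completes the proof. ∎

## 4 Proofs of the main theorems

### 4.1 Proof of Theorem 1.1

Let $B$ be given by Proposition 2.1, and let $N=|B|$. Apply Proposition 3.1 with $\mathcal G=\mathcal S_N\setminus\{B\}$ and $\varepsilon<|\nu_N(B)|/2$. By (2) and the Markov property at time $N$,
$$
\operatorname{dist}(S,S')\ge\Big|\sum_G\nu_N(G)\,\mathbb P_G(E)\Big|\ge\big(|\nu_N(B)|-2\varepsilon\big)\,\mathbb P_B(E)>0.\qquad∎
$$

### 4.2 Proof of Theorem 1.3

(i) Take $S$ and $B$ from Lemma 2.3, and let $N=|B|$. By Lemma 3.2, with positive probability $G_N^S=B$ and $V_N$ remains clean forever. This includes the cases $f(d)=o(d)$ and $\sum1/f(d)<\infty$.

On this event, let $A$ be a base of $G_n^S$ inducing a member of $\mathcal S$. It is also a base of all later graphs, so we may assume $n\ge N$. The set $A$ and the first $N-k$ vertices of a history from $A$ form a base of size $N$. By Lemma 2.2(iii), this base is $V_N$. Hence $A$ is a base of $B$, and $A=V_k$ by Lemma 2.3.

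(ii) Use the embedding of Section 3.2. The waiting times in the round of vertex $n$ have deterministic rates $(2m+\delta)n+O(1)$. They are independent with summable variances, so $s_n-\gamma\log n$ converges almost surely. Since $\Phi(d)=\log d+O(1)$, equation (6) gives $\liminf_n n^{-\gamma}\deg_nu>0$ for every $u$.

Fix any $m$ vertices, with repetitions allowed. The conditional probability that they are the parents of $n+1$ is eventually at least $cn^{-m(1-\gamma)}$, for a random $c>0$. This is not summable, because $m(1-\gamma)\le1$. By Lévy's extension of the Borel–Cantelli lemma, every such choice of parents occurs infinitely often, almost surely.

Let $\{o\}$ be a base of $S$. Follow a history of $S'$ from its one-vertex base, identified with $o$, and pick successively new vertices outside $S$ with the prescribed parents. We obtain a set $A\ni o$ inducing a graph isomorphic to $S'$. Every vertex of $A\setminus\{o\}$ has its parents in $A$. So $A$ is a base of $G_M^S$ for large $M$: list the remaining vertices in the order of a history from $\{o\}$ that completes $S$ and then follows the labels.

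Hence the probability $\varepsilon_M$ that $G_M^S$ lies outside the support of $G_M^{S'}$ tends to $0$. That support is finite, so the likelihood ratio on it is bounded by some $C_M$. By the Markov property, for $n\ge M$ and any set $\mathcal A$ of unlabelled graphs,
$$
\mathbb P(G_n^S\in\mathcal A)\le\varepsilon_M+C_M\,\mathbb P(G_n^{S'}\in\mathcal A).
$$
This gives contiguity in one direction, and the other follows by symmetry. ∎

## 5 A model with independent edges

Marchand and Manolescu [15] expected the seed to matter also for affine rules in which a new vertex joins each old vertex independently. We confirm this for the model of Dereich and Mörters [10], using high moments of degrees in the spirit of [15].

Fix $\gamma\in(0,1)$ and $\beta\in(0,1]$, and start from a simple graph on $V_k$. Let $Z_n(u)$ be the degree of $u$ in $G_n$, not counting, when $u>k$, the edges that $u$ created on arrival. The vertex $n+1$ joins each $u\le n$ independently with probability $(\gamma Z_n(u)+\beta)/n$. Only the undirected unlabelled graph is observed.

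**Proposition 5.1.** *In this model, if $S$ and $S'$ are non-isomorphic and of size $k$, then $\liminf_n d_{TV}(G_n^S,G_n^{S'})>0$.*

*Proof.* The processes $(Z_n(u))_n$ are independent. Write $x^{(\ell)}=x(x+1)\cdots(x+\ell-1)$ and $b=\beta/\gamma$. In conditional expectation, one step multiplies $(Z_n(u)+b)^{(\ell)}$ by $1+\gamma\ell/n$. By martingale convergence, $n^{-\gamma}Z_n(u)$ tends to a limit $\chi_u$, almost surely and in every $L^p$. With $t=\max(u,k)$,
$$
\mathbb E\chi_u^\ell=(Z_t(u)+b)^{(\ell)}\,\frac{\Gamma(t)}{\Gamma(t+\gamma\ell)}.
$$
For $\gamma\ell>1$ the sum over $u>k$ telescopes, and gives
$$
\sum_{u>k}\mathbb E\chi_u^\ell\le\eta\min_{u\le k}\mathbb E\chi_u^\ell,\qquad\text{where }\eta=\frac k{\gamma\ell-1}.
$$

Choose $\ell$ with $\gamma\ell>1$ and $(1+\eta)^k<2$. Put $P(S)=\prod_{u\le k}\mathbb E_S\chi_u^\ell$, and name the seeds so that $P(S)\ge P(S')$. Let $X=\sum_A\prod_{u\in A}\chi_u^\ell$, where $A$ ranges over the vertex sets inducing a graph isomorphic to $S$. The set $V_k$ contributes under $S$ but not under $S'$, so
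$$
\mathbb E_{S'}X\le\big((1+\eta)^k-1\big)P(S')<P(S)\le\mathbb E_SX .
$$
Thus $X$ has different laws under the two seeds.

The degree of a vertex on arrival is a sum of independent Bernoulli variables with bounded total mean, so it has bounded moments. Together with the recursion above, this gives
$$
\mathbb E\sum_{M<u\le n}(n^{-\gamma}\deg_nu)^\ell\le CM^{1-\gamma\ell}.
$$
Therefore $X$ is the limit in probability of the same sum over $A\subseteq V_n$, with $n^{-\gamma}\deg_nu$ in place of $\chi_u$. That sum is a function of the unlabelled graph $G_n$. If the total variation distance tended to $0$ along a subsequence, the two laws of $X$ would coincide. ∎

## 6 Open problems and future research

**Remaining attachment functions.** Condition (a) fails only for functions that are at least linear along one subsequence and at most $d^{1/2+o(1)}$ along another. We do not know whether Theorem 1.1 holds for every positive $f$. The counterexample to the persistence of hubs in [12] suggests that degrees alone may not suffice. In the simple model, rules such as $f(d)=d\log(d+1)$ also remain open.

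**Size of the distance.** Our proofs rely on rare events and give no useful numerical bound. How small can $\operatorname{dist}(S,S')$ be for seeds of size $k$? Does it tend to $1$ for two independent samples of $G_k$?

**Random numbers of edges.** The sealing argument requires every new vertex to bring the same number of edges. It would be interesting to allow this number to be random, and to treat the version of Section 5 in which attachment depends on the full degree.

## References

[1] K. B. Athreya, A. P. Ghosh and S. Sethuraman. Growth of preferential attachment random graphs via continuous-time branching processes. *Proc. Indian Acad. Sci. Math. Sci.* 118, 2008.

[2] S. Banerjee and S. Bhamidi. Persistence of hubs in growing random networks. *Probab. Theory Related Fields* 180, 2021.

[3] S. Banerjee and X. Huang. Degree centrality and root finding in growing random networks. *Electron. J. Probab.* 28, 2023.

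[4] A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286, 1999.

[5] N. Berger, C. Borgs, J. T. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42, 2014.

[6] S. Briend, F. Calvillo and G. Lugosi. Archaeology of random recursive dags and Cooper–Frieze random networks. *Combin. Probab. Comput.* 32, 2023.

[7] S. Bubeck, R. Eldan, E. Mossel and M. Z. Rácz. From trees to seeds: on the inference of the seed from large trees in the uniform attachment model. *Bernoulli* 23, 2017.

[8] S. Bubeck, E. Mossel and M. Z. Rácz. On the influence of the seed graph in the preferential attachment model. *IEEE Trans. Netw. Sci. Eng.* 2, 2015.

[9] N. Curien, T. Duquesne, I. Kortchemski and I. Manolescu. Scaling limits and influence of the seed graph in preferential attachment trees. *J. Éc. polytech. Math.* 2, 2015.

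[10] S. Dereich and P. Mörters. Random networks with sublinear preferential attachment: degree evolutions. *Electron. J. Probab.* 14, 2009.

[11] T. Iyer. Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees. arXiv:2410.24170.

[12] T. Iyer. A counter-example to persistence in generalised preferential attachment trees. arXiv:2604.15007.

[13] R. D. Kleinberg and J. M. Kleinberg. Isomorphism and embedding problems for infinite limits of scale-free graphs. *Proc. 16th ACM–SIAM Symposium on Discrete Algorithms*, 2005.

[14] T. Łuczak, A. Magner and W. Szpankowski. Asymmetry and structural information in preferential attachment graphs. *Random Structures Algorithms* 55, 2019.

[15] D. C. Marchand and I. Manolescu. Influence of the seed in affine preferential attachment trees. arXiv:1810.13275.

[16] M. Z. Rácz and S. Bubeck. Basic models and questions in statistical network analysis. *Stat. Surv.* 11, 2017.

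[17] A. Rudas, B. Tóth and B. Valkó. Random trees and general branching processes. *Random Structures Algorithms* 31, 2007.
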